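\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{Linear complexes of pure sheaves and unimodality of
$Z$-polynomials of polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lefschetz theorem for the intersection cohomology of a class of
complete fans which are not assumed to be simplicial or projective. We deduce
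that the $Z$-polynomial is unimodal for every convex polytope with simple
facets, in particular for every cubical polytope. This establishes Stanley's
unimodality conjecture for the antiprisms of such polytopes. We also establish
it for all Bier posets of simplicial polytopes.
\end{abstract}

\section{Introduction and preliminaries}\label{s1}

Let $P$ be a convex polytope of dimension $n-1$, not necessarily rational, and
let $\sigma$ be the cone over $P$ in an $n$-dimensional real vector space $V$.
All cones in this paper are polyhedral and pointed, and both $0$ and $\sigma$
count as faces of $\sigma$. For faces $E\subset F$ of $\sigma$ we write:
\begin{itemize}
\item $V_F$ for the linear span of $F$, and $F/E$ for the image of $F$ in
$V_F/V_E$;
\item $[F]$ for the fan of all faces of $F$, and $\partial F=[F]\setminus\{F\}$;
\item $F^*=\sigma^\vee\cap V_F^\perp$ for the corresponding face of the dual
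cone $\sigma^\vee\subset V^*$;
\item $g(F,t)$ for the toric $g$-polynomial of the face lattice of $F$ (see
\cite{St}), and $\widetilde g(F,t)=t^{\dim F}g(F,t^{-1})$.
\end{itemize}
The {\em $Z$-polynomial} of $P$, or of $\sigma$, is
\begin{displaymath}
Z(\sigma,t)=\sum_{F}g(F,t)\,\widetilde g(F^*,t)=Z_0+Z_1t+\dots+Z_nt^n .
\end{displaymath}
It was introduced by Proudfoot in \cite{Pr} and satisfies $Z_i=Z_{n-i}$. Its
analogues for Bruhat intervals in Weyl groups and for hyperplane arrangements
are intersection Poincar\'e polynomials of projective varieties, and so they
are unimodal. Proudfoot asked for an interpretation in the case of polytopes.

Ferroni and Riccardi showed in \cite{FR} that $Z(\sigma,t)$ is the toric
$h$-polynomial of the {\em antiprism} of $P$, that is, of the lattice of all
intervals in the face lattice of $P$, ordered by reverse inclusion. This is a
Cohen--Macaulay Eulerian lattice. Stanley conjectured in \cite[Section~4]{St}
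that the toric $h$-polynomial of every such lattice is unimodal. Hence his
conjecture predicts that $Z(\sigma,t)$ is always unimodal, and this is the
problem which we study.

Call a cone {\em admissible} if its span contains a vector $u$ and carries an
inner product such that, for every face $F$, the orthogonal projection of $u$
to $V_F$ lies in the relative interior of $F$. Up to linear isomorphism these
are the cones over the admissible, or perfectly centered, polytopes of
\cite{FR}. Simplicial cones are admissible: take the positive orthant and
$u=(1,\dots,1)$. If $\sigma$ is admissible, then the antiprism is the face
lattice of a polytope by \cite{Bro}, and unimodality follows from Karu's hard
Lefschetz theorem \cite{Ka1}, see \cite[Theorem~1.3]{FR}. This is the closest
earlier result. It does not extend directly, since Dobbins \cite{Do} found a
polytope whose antiprism is not polytopal. The Lefschetz theorems for spheres
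from \cite{Ad,PP} do not apply either, since the antiprism is simplicial only
if $P$ is a simplex.

Our main result, Theorem~\ref{t5}, says that $Z(\sigma,t)$ is unimodal as soon
as each of the cones $G/E$, where $0\neq E\subset G\neq\sigma$, is admissible.
Each of these cones may use its own inner product and its own vector $u$, and
neither $\sigma$ nor its facets have to be admissible. The hypothesis holds
automatically if all facets of $P$ are simple. In particular, we settle the
problem for cubical polytopes of all dimensions. We do not settle it for
arbitrary polytopes; Remark~\ref{r5} indicates what is missing.

The proof relies on the combinatorial intersection cohomology of fans, and in
particular on Karu's Hodge--Riemann relations. Beyond this it has two
ingredients:
\begin{itemize}
\item The first differential of a linear complex serves as a weak Lefschetz
map. This idea is due to Elias and Williamson \cite{EW}. The complex which we
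need comes from the toric Koszul duality of Braden and Lunts, see \cite{BraLu}
and \cite[Section~4]{Br}.
\item The Lefschetz operator is an endomorphism of a sheaf rather than a
conewise linear function. It is built by successive small perturbations, as in
Adiprasito's perturbation lemma \cite{Ad}. Our main observation is that each
perturbation needs convexity on one star only, and that, by Zariski density,
different stars may be made convex in different realizations of the fan.
\end{itemize}

In Section~\ref{s2} we recall pure sheaves and construct the linear complex.
In Section~\ref{s3} we realize the antiprism by a family of complete fans and
prove the weak Lefschetz theorem. Section~\ref{s4} contains the hard Lefschetz
theorem. We apply these results to $Z$-polynomials in Section~\ref{s5} and to
Bier posets in Section~\ref{s6}.

\section{Linear complexes of pure sheaves}\label{s2}

\subsection{Pure sheaves on fans}\label{s2.1}

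We regard a fan $\Phi$ as a topological space whose open sets are the subfans.
For $\tau\in\Phi$ let $A_\tau$ be the ring of polynomial functions on the span
of $\tau$, with linear functions in degree $1$. These rings form a sheaf on
$\Phi$, and by a {\em sheaf} we mean a graded module $\cF$ over it with
finitely generated stalks $\cF(\tau)$. The {\em costalk}
$\cF(\tau,\partial\tau)$ is the kernel of $\cF(\tau)\to\cF(\partial\tau)$. For
a graded module $M$ over a polynomial ring, $\overline M$ denotes the quotient
of $M$ by the action of all linear functions. The shift $M(-e)$ raises all
degrees by $e$.

A sheaf is {\em pure} if it is flabby and each $\cF(\tau)$ is free over
$A_\tau$. The following facts are proved in \cite{BBFK1,BrLu1,Ka1}; see
\cite[Section~2]{Br} for a survey.
\begin{enumerate}[(P1)]
\item For each $\tau\in\Phi$ there is an indecomposable pure sheaf $\cL_\tau$,
supported on the cones containing $\tau$, with $\cL_\tau(\tau)=A_\tau$. Its
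endomorphisms of degree $0$ are scalars. Every pure sheaf is a direct sum of
shifts of such sheaves. The direct image of a pure sheaf under a subdivision
is pure.
\item The sheaf $\cL_\tau$ is the pull-back of the sheaf $\cL_0$ on the
quotient fan $\Phi/\tau$, that is,
$\cL_\tau(\kappa)=A_\kappa\otimes_{A_{\kappa/\tau}}\cL_0(\kappa/\tau)$ for
$\kappa\supset\tau$.
\item For $\kappa\supset\tau$ the modules $\cL_\tau(\kappa)$ and
$\cL_\tau(\kappa,\partial\kappa)$ are free over $A_\kappa$, and their
generators are counted by $g(\kappa/\tau,t)$ and $\widetilde g(\kappa/\tau,t)$
respectively. If $\kappa\neq\tau$, the generators of the former have degrees
$<\frac12\dim\kappa/\tau$, and those of the latter have degrees
$>\frac12\dim\kappa/\tau$.
\item For a flabby sheaf $\cF$ and a cone $\kappa$ the cellular sequence
\begin{displaymath}
0\to\cF(\kappa,\partial\kappa)\to\cF(\kappa)\to
\bigoplus_{\tau\text{ a facet of }\kappa}\cF(\tau)\to\dots\to\cF(0)\to0
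\end{displaymath}
is exact.
\end{enumerate}

\subsection{The linear complex of a cone}\label{s2.2}

A complex $\cK^\bullet$ of pure sheaves, with differentials of degree $0$, is
called {\em linear} if each $\cK^s$ is a direct sum of sheaves $\cL_\tau(-e)$
with $\dim\tau-2e=s$. The next statement is a form of the Koszulity from
\cite{BraLu}. We include a proof of the version which we use.

\begin{theorem}\label{t2}
On the fan $[\sigma]$ there is a bounded linear complex $\cK^\bullet$, with
$\cK^s=0$ for $s<0$, such that $\cK^\bullet(F)$ is exact for all $F\neq0$, and
$\cK^\bullet(0)$ is $\R$, placed in position $0$ and in degree $0$.
\end{theorem}

\begin{proof}
Choose a simplicial subdivision $\pi:\Delta\to[\sigma]$. On $\Delta$ we have
$\cL_\tau(\kappa)=A_\kappa$ for $\kappa\supset\tau$. The pure sheaves
$\bigoplus_{\dim\tau=s}\pi_*\cL_\tau$, $s\geq0$, form a complex under the
restriction maps taken with the signs of the simplicial coboundary. Its stalk
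at $0$ is $\R$.

For $F\neq0$ let $\Delta_F$ be the simplicial ball which describes the induced
subdivision of $F$. Then $(\pi_*\cL_\tau)(F)$ is the face ring of the closed
star of $\tau$ in $\Delta_F$ if $\tau\in\Delta_F$, and is zero otherwise. Hence
the stalk of our complex at $F$ is a direct sum over monomials. A monomial with
support $\eta$ contributes the augmented cochain complex of the closed star of
$\eta$ in $\Delta_F$. All these stars are contractible, including the star
$\Delta_F$ of the empty face. So the stalk at $F$ is exact.

Split off contractible summands until no component of the differential between
two indecomposable summands is an isomorphism, and call the result
$\cK^\bullet$. Define the {\em weight} of a summand $\cL_E(-e)$ of $\cK^s$ as
$\dim E-2e-s$. We show by induction on $\dim E$ that all weights are zero. The
only summand with $E=0$ is $\cL_0$ in position $0$.

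Let $F\neq0$, and assume the claim for all proper faces of $F$. Consider the
complexes of graded vector spaces
\begin{displaymath}
S=\overline{\cK^\bullet(F)},\qquad C=\overline{\cK^\bullet(F,\partial F)}.
\end{displaymath}
Give an element of position $s$ and degree $j$ the weight $\dim F-2j-s$. Both
differentials lower the weight by $1$. By (P3) and induction, the summands with
$E\subsetneq F$ contribute only positive weights to $S$ and only negative
weights to $C$. A summand $\cL_F(-e)$ of weight $w$ contributes one basis vector
of weight $w$ to each of $S$ and $C$. The components of the differentials
between two such vectors are zero, by (P1) and the minimality of $\cK^\bullet$.

Suppose that $w<0$. Then the weight spaces $w+1$, $w$ and $w-1$ of $S$ are
spanned by such vectors, and so $S$ has cohomology in weight $w$. However, $S$
is exact, because $\cK^\bullet(F)$ is a bounded exact complex of free modules.

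Suppose that $w>0$. In the same way $C$ has cohomology in weight $w$. On the
other hand, by (P4) the complex $\cK^\bullet(F,\partial F)$ of free
$A_F$-modules is quasi-isomorphic to $\R$, placed in position $\dim F$. Thus the
cohomology of $C$ consists of the spaces $\Tor_j^{A_F}(\R,\R)$, which lie in
position $\dim F-j$ and in degree $j$. Their weights are $-j\leq0$, again a
contradiction. Hence $w=0$.
\end{proof}

A morphism $\cL_\tau\to\cL_\kappa$, where $\tau\subset\kappa$, will be called
{\em linear} if $\dim\kappa/\tau=2b+1$ for some $b\geq0$ and the morphism is
homogeneous of degree $-b$.

\begin{corollary}\label{c2}
For every face $E$ of $\sigma$ there are finitely many linear morphisms
$\varepsilon_j:\cL_E\to\cL_{F_j}$ such that the induced map
$\overline{\cL_E(F)}\to\bigoplus_j\overline{\cL_{F_j}(F)}$ is injective for all
$F\neq E$.
\end{corollary}

\begin{proof}
By (P2) we may assume that $E=0$. For $F\neq0$ the map
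$\overline{\cK^0(F)}\to\overline{\cK^1(F)}$ is injective. Take for
$\varepsilon_j$ the components of the differential on the summand $\cL_0$ of
$\cK^0$.
\end{proof}

\section{The antiprism fan and the weak Lefschetz theorem}\label{s3}

Consider the following subfan of $[\sigma\times\sigma^\vee]$:
\begin{displaymath}
\Lambda=\{E\times F^*\,:\,E\subset F\}.
\end{displaymath}
Its support consists of all $(x,y)\in\sigma\times\sigma^\vee$ with $y(x)=0$,
and its maximal cones are the $n$-dimensional cones $F\times F^*$. With a
maximal element adjoined, $\Lambda$ is the antiprism of $P$. This fan also
occurs in the work of Borisov and Mavlyutov \cite{BoMa}.

Let $\bfT$ be the set of all symmetric positive definite maps $T:V^*\to V$.
Each $T\in\bfT$ gives an inner product on $V$ via $(Ty,v)=y(v)$. By Moreau's
decomposition theorem \cite{Mo}, the map $p_T(x,y)=x-Ty$ is a bijection from the
support of $\Lambda$ to $V$. Thus $p_T$ identifies $\Lambda$ with a complete
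fan $\Phi_T$ in $V$. Sheaves on $\Lambda$ and their morphisms do not depend on
$T$. What depends on $T$ is the action on their sections of the ring $A$ of
polynomial functions on $V$, which we define via $p_T$.

Let $\cF$ and $\cG$ be pure sheaves on $[\sigma]$ and $[\sigma^\vee]$
respectively. Denote by $\cF\boxtimes\cG$ the sheaf on $\Lambda$ with stalks
$\cF(E)\otimes_\R\cG(F^*)$, and put
\begin{displaymath}
H_T(\cF,\cG)=(\cF\boxtimes\cG)(\Lambda)\otimes_A\R .
\end{displaymath}
This is a functor in each argument, and morphisms in the first argument commute
with morphisms in the second one. We write $\cN_G$ for the sheaf $\cL_{G^*}$ on
$[\sigma^\vee]$, and abbreviate
\begin{displaymath}
\cN=\cN_\sigma,\qquad H_T(E,G)=H_T(\cL_E,\cN_G),\qquad H_T(E)=H_T(E,\sigma).
\end{displaymath}
Upper indices will denote graded components.

The sheaf $\cL_E\boxtimes\cN_G$ is zero unless $E\subset G$. If $E\subset G$,
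then
\begin{equation}\label{e1}
\cL_E\boxtimes\cN_G\cong\cL_{E\times G^*}.
\end{equation}
Indeed, the left-hand side is pure, and its costalks are tensor products of
costalks. By (P3), at a cone other than $E\times G^*$ its stalk and its costalk
have no generators of the same degree. So no direct summand starts at such a
cone.

For each $E$ we fix morphisms $\varepsilon_j:\cL_E\to\cL_{F_j}$ as in
Corollary~\ref{c2}. Applying that corollary to the zero face of $\sigma^\vee$,
we also fix linear morphisms $\delta_i:\cN\to\cN_{G_i}$, $i=1,\dots,q$. Note
that $G_i\neq\sigma$.

\begin{theorem}\label{t3}
Let $T\in\bfT$ and let $E$ be a face of $\sigma$.
\begin{enumerate}[(i)]
\item\label{t3.1} The Hilbert series of $H_T(E)$ is $Z(\sigma/E,t)$.
\item\label{t3.2} If $E\neq\sigma$, then both maps
\begin{displaymath}
(\varepsilon_j):H_T(E)\to\bigoplus_jH_T(F_j),\qquad
(\delta_i):H_T(E)\to\bigoplus_iH_T(E,G_i)
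\end{displaymath}
are injective in degrees $\leq\frac12\dim\sigma/E$.
\end{enumerate}
\end{theorem}

The proof uses two filtrations.

\begin{lemma}\label{l3}
The space $H_T(\cF,\cG)$ has two filtrations, indexed by the faces $F$ of
$\sigma$ and natural in $\cF$ and $\cG$. Their subquotients are, respectively,
\begin{displaymath}
\overline{\cF(F)}\otimes\overline{\cG(F^*,\partial F^*)}
\qquad\text{and}\qquad
\overline{\cF(F,\partial F)}\otimes\overline{\cG(F^*)}.
\end{displaymath}
\end{lemma}

\begin{proof}
List the faces of $\sigma$ so that each face precedes its proper faces, and
build $\Lambda$ by adding the subfans $[F\times F^*]$ in this order. The subfan
$[F\times F^*]$ meets the union of the preceding ones in
$[F]\times\partial F^*$. Since $\cG$ is flabby, the restriction of sections to
that union is surjective, with kernel $\cF(F)\otimes\cG(F^*,\partial F^*)$. This
kernel is free over $A_F\otimes A_{F^*}$, and $p_T$ identifies the latter ring
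with $A$. We have obtained a filtration of $(\cF\boxtimes\cG)(\Lambda)$ with
subquotients which are free over $A$. Tensoring with $\R$ gives the first
filtration. The second one is obtained in the same way from the opposite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Statement \eqref{t3.1} follows from the first filtration and (P3). By
Corollary~\ref{c2}, the map $(\varepsilon_j)$ is injective on every subquotient
of the first filtration, except possibly the one with $F=E$. That subquotient is
$\overline{\cN(E^*,\partial E^*)}$, and by (P3) it vanishes in degrees
$\leq\frac12\dim\sigma/E$. Similarly, $(\delta_i)$ is injective on every
subquotient of the second filtration, except possibly the one with $F=\sigma$.
That subquotient is $\overline{\cL_E(\sigma,\partial\sigma)}$, and it vanishes
in the same degrees.
\end{proof}

\section{A hard Lefschetz theorem without projectivity}\label{s4}

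Let $\End_r(\cN)$ be the finite-dimensional space of endomorphisms of $\cN$ of
degree $r$. It acts on every $H_T(E)$. All our parameters range over non-empty
open subsets of real vector spaces. We say that a statement holds for
{\em generic} parameters if it holds outside the zero set of some non-zero
polynomial. Finitely many such statements can be satisfied simultaneously in
any non-empty open set of parameters.

\begin{theorem}\label{t4}
Let $E$ be a face of $\sigma$ and $m=\dim\sigma/E$. Assume that $G/E$ is
admissible for all faces $G$ with $E\subset G\neq\sigma$. Let $0\leq k<m/2$ and
$r=m-2k$. Then for generic $(T,X)\in\bfT\times\End_r(\cN)$ the map
\begin{displaymath}
X:H_T^k(E)\to H_T^{m-k}(E)
\end{displaymath}
is bijective.
\end{theorem}

We first recall duality, following \cite{BBFK2}, see also \cite{BrLu1}. After
the cones of a fan have been oriented, there is a contravariant functor $D$ on
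pure sheaves, where $(D\cF)(\tau)$ is a shift of
$\Hom_{A_\tau}(\cF(\tau,\partial\tau),A_\tau)$. It depends only on the oriented
cones and their inclusions, and not on an embedding of the fan into a vector
space. It commutes with multiplication by conewise polynomial functions and, up
to shift, with the pull-back in (P2). Up to shift, $D\cL_\tau\cong\cL_\tau$. For
a complete fan whose maximal cones carry the ambient orientation, a volume form
gives a natural perfect $A$-bilinear pairing between the global sections of
$\cF$ and of $D\cF$.

Fix a volume form on $V$ and orient the maximal cones of $\Lambda$ via $p_T$.
The result does not depend on $T$, as $\bfT$ is connected. Orient the remaining
cones arbitrarily, and fix the isomorphisms between $D\cL_\tau$ and the shifts of
$\cL_\tau$ on $\Lambda$ once and for all. Let $E\subset G$, $\tau=E\times G^*$ and
$l=\dim G/E$. By \eqref{e1} we obtain, for every $T\in\bfT$, perfect pairings
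\begin{displaymath}
\langle\,,\,\rangle:H_T^i(E,G)\times H_T^{l-i}(E,G)\to\R,
\end{displaymath}
for which conewise linear functions are self-adjoint. By (P2), $H_T(E,G)$ is the
intersection cohomology of the complete fan $\Phi_T/\tau$. By (P1), our pairing
is a non-zero multiple of its intersection pairing. Therefore the Hodge--Riemann
relations (see \cite{Ka1,BrLu2} and \cite[Section~2]{Ka2}) give the following.
\begin{enumerate}
\item[(HR)] Let $\lambda$ be a conewise linear function on $\Phi_T$ which is
strictly convex across every cone of codimension one containing $\tau$. Then for
$2i\leq l$ the form $\langle a,\lambda^{l-2i}a'\rangle$ is definite on the kernel
of $\lambda^{l-2i+1}$ in $H_T^i(E,G)$.
\end{enumerate}

For $w\in V$ let $\lambda_w$ be the function $(x,y)\mapsto y(w)$ on $\Lambda$. It
depends only on $y$, and so multiplication by $\lambda_w$ belongs to
$\End_1(\cN)$.

\begin{lemma}\label{l4.1}
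If $G/E$ is admissible, then there is a non-empty open set of pairs
$(T,w)\in\bfT\times V$ for which $\lambda_w$ satisfies the hypothesis of
{\rm(HR)}.
\end{lemma}

\begin{proof}
The cones of codimension one containing $\tau$ are the cones $F'\times F^*$, where
$E\subset F'\subset F\subset G$ and $F'$ is a facet of $F$. Such a cone separates
$F\times F^*$ from $F'\times F'^*$. Let $\alpha_{F',F}\in V_F$ be the inner unit
normal of the facet $F'$ of $F$, for the inner product given by $T$. The function
$(\alpha_{F',F},\cdot)$ vanishes on $p_T(F'\times F^*)$ and is non-negative on
$p_T(F\times F^*)$.

Denote by $v_F$ the orthogonal projection of $v\in V$ to $V_F$. For
$(x,y)\in F\times F^*$ and $z=x-Ty$ we have $x=z_F$, and hence
\begin{displaymath}
\lambda_w(x,y)=(z_F-z,w)=(w_F-w,z).
\end{displaymath}
As $w_F-w_{F'}=(w,\alpha_{F',F})\,\alpha_{F',F}$, the required convexity amounts to
the inequalities $(w,\alpha_{F',F})>0$ for all pairs $F'\subset F$ as above. These
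are open conditions on $(T,w)$.

The vectors $\alpha_{F',F}$ lie in the orthogonal complement $W$ of $V_E$ in $V_G$.
Under the isomorphism $W\cong V_G/V_E$ they become the inner normals of the facets
of the faces of $G/E$. Choose $T$ so that it induces on $V_G/V_E$ the inner product
from the definition of admissibility, and let $w\in W$ correspond to $u$. The
projection of $u$ to the span of $F/E$ lies in the relative interior of $F/E$, and
so $(w,\alpha_{F',F})>0$ for all $F'$.
\end{proof}

\begin{lemma}\label{l4.2}
Let $E\subset G$ and let $\delta:\cN\to\cN_G$ be a linear morphism of degree $-b$.
There is a morphism $\gamma:\cN_G\to\cN$ of degree $b+1$ such that
\begin{displaymath}
\langle a,\gamma a'\rangle=\langle\delta a,a'\rangle
\end{displaymath}
for all $T\in\bfT$, $a\in H_T(E)$ and $a'\in H_T(E,G)$.
\end{lemma}

\begin{proof}
Put $\tau_0=E\times0$ and $\tau=E\times G^*$, so that $\dim\tau/\tau_0=2b+1$.
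Applying $D$ to $\mathrm{id}\boxtimes\delta$ gives a morphism
$\varphi:\cL_\tau\to\cL_{\tau_0}$ of degree $b+1$ on $\Lambda$. It does not depend on
$T$, and it is adjoint to $\delta$ for every $T$. We have to show that $\varphi$ is
of the form $\mathrm{id}\boxtimes\gamma$.

The image under $\varphi$ of the generator of $\cL_\tau(\tau)$ lies in the costalk
$A_E\otimes\cN(G^*,\partial G^*)$. By (P3) the second factor vanishes in degrees
$\leq b$, so this image equals $1\otimes\xi$ for some $\xi$. Sending the generator
of $\cN_G(G^*)$ to $\xi$ defines a morphism $\cN_G\to\cN$ over $[G^*]$. Since
$\cN_G$ has free stalks and $\cN$ is flabby, it extends cone by cone to a morphism
$\gamma$ over $[\sigma^\vee]$.

Suppose that $\psi=\varphi-\mathrm{id}\boxtimes\gamma$ is non-zero, and let $\kappa$ be
a minimal cone at which it is non-zero. Then $\kappa\supsetneq\tau$, and $\psi$ maps
$\cL_\tau(\kappa)$ to $\cL_{\tau_0}(\kappa,\partial\kappa)$. By (P3) the generators of
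$\cL_\tau(\kappa)$ have degrees $i$ with $2i\leq\dim\kappa/\tau-1$. Their images have
degrees $i+b+1\leq\frac12\dim\kappa/\tau_0$, in which the costalk vanishes, again by
(P3). This contradiction proves the lemma.
\end{proof}

\begin{lemma}\label{l4.3}
Consider a map between finite direct sums of spaces $H_T^i(E,G)$, induced by
morphisms of sheaves which depend polynomially on some real parameters $c$. The
dimension of its kernel takes its minimal value for generic $(T,c)$.
\end{lemma}

\begin{proof}
The space $H_T^i(E,G)$ is the cokernel of a map between fixed finite-dimensional
spaces. This map depends polynomially on $T$, and its rank is constant on $\bfT$ by
Lemma~\ref{l3}. Take a point $(T_0,c_0)$ at which the minimum is attained, and fix
complements to the images of these maps at $T_0$. They remain complements wherever a
certain polynomial, non-zero at $T_0$, does not vanish. On that set our map is given
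by a matrix of rational functions without poles. A maximal non-zero minor at
$(T_0,c_0)$ is then non-zero for generic $(T,c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
Discard those $\delta_i$ for which $E\not\subset G_i$, as they act by zero on
$H_T(E)$. Number the remaining ones by $1,\dots,p$, and let $\gamma_i$ be given by
Lemma~\ref{l4.2}. For $0\leq s\leq p$, $(T,w)\in\bfT\times V$ and
$c_1,\dots,c_s\in\R$ define
\begin{gather*}
K_s=\{a\in H_T^k(E)\,:\,\lambda_w^ra=0,\ \delta_1a=\dots=\delta_sa=0\},\\
X_s=\lambda_w^r+\sum_{i=1}^sc_i\,\gamma_i\lambda_w^{r-1}\delta_i\in\End_r(\cN).
\end{gather*}
On $H_T^k(E)$ we have the bilinear form
\begin{equation}\label{e2}
\langle a,X_sa'\rangle=\langle a,\lambda_w^ra'\rangle+
\sum_{i=1}^sc_i\,\langle\delta_ia,\lambda_w^{r-1}\delta_ia'\rangle .
\end{equation}
The space $K_s$ lies in both the left and the right radical of this form. The right
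radical is the kernel of $X_s$ on $H^k_T(E)$, which we denote by $\ker X_s$. Let $d_s$
be the minimal value of $\dim K_s$. By Lemma~\ref{l4.3} it is also the generic value.

We claim that $\dim\ker X_s=d_s$ for generic $(T,w,c_1,\dots,c_s)$. As
$\dim\ker X_s\geq d_s$ always holds, by Lemma~\ref{l4.3} it suffices to find one point
with equality. We use induction on $s$, the case $s=0$ being trivial.

Let $s\geq1$, and let $U$ be the open set which Lemma~\ref{l4.1} provides for
$G_s/E$. Choose $(T,w)\in U$ and $c_1,\dots,c_{s-1}$ so that
\begin{displaymath}
\dim\ker X_{s-1}=d_{s-1}\qquad\text{and}\qquad\dim K_s=d_s .
\end{displaymath}
This is possible because both conditions are generic. The first one forces
$\ker X_{s-1}=K_{s-1}$. Hence $B(a,a')=\langle a,X_{s-1}a'\rangle$ induces a
non-degenerate form on $H_T^k(E)/K_{s-1}$.

Let $-b$ be the degree of $\delta_s$, and put $l=\dim G_s/E=m-2b-1$. Then
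$l-2(k-b)=r-1$. For $a\in K_{s-1}$ the element $\delta_sa\in H_T^{k-b}(E,G_s)$
satisfies $\lambda_w^r\delta_sa=\delta_s\lambda_w^ra=0$. By (HR) the form
\begin{displaymath}
Q(a,a')=\langle\delta_sa,\lambda_w^{r-1}\delta_sa'\rangle
\end{displaymath}
is therefore definite on $K_{s-1}/K_s$.

Choose a complement to $K_{s-1}/K_s$ in $H_T^k(E)/K_s$. In this decomposition the form
\eqref{e2}, which equals $B+c_sQ$, has the matrix
\begin{displaymath}
\begin{pmatrix}c_sQ_{11}&c_sQ_{12}\\ c_sQ_{21}&B_{22}+c_sQ_{22}\end{pmatrix},
\end{displaymath}
where $Q_{11}$ and $B_{22}$ are invertible. Its determinant is
\begin{displaymath}
c_s^{\,d_{s-1}-d_s}\bigl(\det Q_{11}\det B_{22}+O(c_s)\bigr),
\end{displaymath}
which is non-zero for small $c_s\neq0$. For such $c_s$ we get $\ker X_s=K_s$, and the
claim follows.

By Theorem~\ref{t3}\eqref{t3.2} we have $K_p=0$. So for some $T$ an element of
$\End_r(\cN)$ is injective on $H_T^k(E)$. By Lemma~\ref{l4.3} the same holds for
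generic $(T,X)$. Finally, $H_T^k(E)$ and $H_T^{m-k}(E)$ have the same dimension by
duality.
\end{proof}

\begin{remark}
The open sets $U$ used in different steps need not intersect. Only a generic rank
is passed from one step to the next. This is why no strictly convex function on
$\Phi_T$ is required.
\end{remark}

\section{$Z$-polynomials and their unimodality}\label{s5}

\begin{theorem}\label{t5}
Assume that $G/E$ is admissible for all faces $0\neq E\subset G\neq\sigma$. Then
\begin{displaymath}
Z_0\leq Z_1\leq\dots\leq Z_{\lfloor n/2\rfloor}.
\end{displaymath}
In other words, the toric $h$-polynomial of the antiprism of $P$ is unimodal.
\end{theorem}

\begin{proof}
Theorem~\ref{t4} applies to every face $E\neq0$, and there are finitely many faces.
Hence we can choose a single pair $(T,X)\in\bfT\times\End_1(\cN)$ such that $X$ is
injective on $H_T^k(E)$ whenever $E\neq0$ and $\dim\sigma/E=2k+1$.

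We show by induction on $m=\dim\sigma/E$ that $X$ is injective on $H_T^k(E)$ in each
of the following two cases:
\begin{enumerate}[(a)]
\item $E\neq0$ and $2k+1=m$;
\item $E$ is arbitrary and $2k+2\leq m$.
\end{enumerate}
The first case holds by the choice of $(T,X)$. In the second case we may assume that
$k\geq0$. Let $a\in H_T^k(E)$ satisfy $Xa=0$, and let $-b$ be the degree of the linear
morphism $\varepsilon_j:\cL_E\to\cL_{F_j}$. Then $\varepsilon_ja\in H_T^{k-b}(F_j)$, where
$F_j\neq0$ and
\begin{displaymath}
2(k-b)+1\leq m-2b-1=\dim\sigma/F_j .
\end{displaymath}
By induction, $X$ is injective on $H_T^{k-b}(F_j)$. The morphisms $\varepsilon_j$ and $X$
act in different arguments of $H_T$, and so $X\varepsilon_ja=\varepsilon_jXa=0$. Thus
$\varepsilon_ja=0$ for all $j$, and $a=0$ by Theorem~\ref{t3}\eqref{t3.2}.

Taking $E=0$ we obtain injections $H_T^k(0)\to H_T^{k+1}(0)$ for $2k+2\leq n$. The
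statement now follows from Theorem~\ref{t3}\eqref{t3.1}.
\end{proof}

\begin{corollary}\label{c5}
If all facets of $P$ are simple polytopes, then the $Z$-polynomial of $P$ is unimodal.
In particular, this holds for all cubical polytopes and their duals, for all simple and
all simplicial polytopes, and for all generic projections of simple polytopes.
\end{corollary}

\begin{proof}
If all facets of $P$ are simple, then the cones $G/E$ from Theorem~\ref{t5} are
simplicial, and hence admissible. Conversely, if these cones are simplicial, then the
facets are simple, so the condition is preserved under duality. Combinatorial cubes,
simplices and faces of simple polytopes are simple. Every proper face of a generic
projection of a polytope is affinely isomorphic to a face of that polytope.
\end{proof}

\begin{remark}\label{r5}
Sections~\ref{s2} and \ref{s3}, Lemmas~\ref{l4.2} and \ref{l4.3}, and the induction in
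the proof of Theorem~\ref{t5} are valid for every polytope. Admissibility is used only
to show that the form $Q$ is non-degenerate on $K_{s-1}/K_s$ in the proof of
Theorem~\ref{t4}. We do not know how to prove this for an arbitrary polytope.
\end{remark}

\section{Application to Bier posets}\label{s6}

Let $I$ be an order ideal in the face lattice of $\sigma$ with $0\in I$ and
$\sigma\notin I$. The {\em Bier poset} of $I$ consists of all intervals $[E,F]$ with
$E\in I$ and $F\notin I$, ordered by reverse inclusion, together with a maximal element.
It was introduced in \cite{BPSZ}. There it is shown to be an Eulerian lattice of rank
$n$ whose order complex subdivides that of the face lattice of $\sigma$, so Stanley's
conjecture applies to it. Unimodality of its $h$-polynomial is proved in \cite{BPSZ} in
the case when $P$ is a simplex.

\begin{theorem}\label{t6}
Assume that all proper faces of $\sigma$ are admissible, for example that $P$ is
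simplicial. Then for every $I$ the toric $h$-polynomial of the Bier poset is unimodal.
\end{theorem}

\begin{proof}
The fan $\Lambda$ is the union of the subfans
\begin{displaymath}
\Lambda_-=\{E\times F^*\in\Lambda\,:\,E\in I\},\qquad
\Lambda_+=\{E\times F^*\in\Lambda\,:\,F\notin I\}.
\end{displaymath}
Their intersection $\Lambda_I$ is the Bier poset without its maximal element. Put
$\cL=\cL_0\boxtimes\cN$. By its definition and its symmetry \cite{St}, the toric
$h$-polynomial of the Bier poset is
\begin{displaymath}
h(t)=\sum_{\tau\in\Lambda_I}\widetilde g(\tau,t)(1-t)^{n-1-\dim\tau}.
\end{displaymath}
Since $\cL$ is flabby, $\cL(\Lambda_I)$ has a filtration whose subquotients are the
costalks. By \eqref{e1} and (P3) its Hilbert series is $h(t)/(1-t)^{n-1}$.

Let $M$ be the module of those sections of $\cL$ which vanish on $\Lambda_+$. We have an
exact sequence
\begin{displaymath}
0\to M\to\cL(\Lambda_-)\to\cL(\Lambda_I)\to0 .
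\end{displaymath}
In the proof of Lemma~\ref{l3}, list the faces outside $I$ first. Then $M$ is a term of
the first filtration. So $M$ is free over $A$, and $\overline M$ is a subspace of $H_T(0)$
with Hilbert series
\begin{displaymath}
f(t)=\sum_if_it^i=\sum_{F\in I}g(F,t)\,\widetilde g(F^*,t).
\end{displaymath}
The second filtration shows that $\cL(\Lambda_-)$ has Hilbert series
$t^nf(t^{-1})/(1-t)^n$. Hence $(1-t)h(t)=t^nf(t^{-1})-f(t)$, that is,
$h_k-h_{k-1}=f_{n-k}-f_k$.

The subspace $\overline M$ is stable under all endomorphisms of $\cN$. By
Theorem~\ref{t4} with $E=0$ we get $f_k\leq f_{n-k}$ for all $k<n/2$, which proves the
theorem.
\end{proof}

\begin{thebibliography}{BBFK2}

\bibitem[Ad]{Ad} K.~Adiprasito, Combinatorial Lefschetz theorems beyond positivity,
arXiv:1812.10454.

\bibitem[BBFK1]{BBFK1} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup,
Combinatorial intersection cohomology for fans, Tohoku Math. J. 54 (2002), 1--41.

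\bibitem[BBFK2]{BBFK2} G.~Barthel, J.-P.~Brasselet, K.-H.~Fieseler, L.~Kaup,
Combinatorial duality and intersection product: a direct approach, Tohoku Math. J. 57
(2005), 273--292.

\bibitem[BPSZ]{BPSZ} A.~Bj\"orner, A.~Paffenholz, J.~Sj\"ostrand, G.~M.~Ziegler, Bier
spheres and posets, Discrete Comput. Geom. 34 (2005), 71--86.

\bibitem[BoMa]{BoMa} L.~Borisov, A.~Mavlyutov, String cohomology of Calabi--Yau
hypersurfaces via mirror symmetry, Adv. Math. 180 (2003), 355--390.

\bibitem[Br]{Br} T.~Braden, Remarks on the combinatorial intersection cohomology of fans,
Pure Appl. Math. Q. 2 (2006), 1149--1186.

\bibitem[BraLu]{BraLu} T.~Braden, V.~Lunts, Equivariant-constructible Koszul duality for
dual toric varieties, Adv. Math. 201 (2006), 408--453.

\bibitem[BrLu1]{BrLu1} P.~Bressler, V.~Lunts, Intersection cohomology on nonrational
polytopes, Compositio Math. 135 (2003), 245--278.

\bibitem[BrLu2]{BrLu2} P.~Bressler, V.~Lunts, Hard Lefschetz theorem and Hodge--Riemann
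relations for intersection cohomology of nonrational polytopes, Indiana Univ. Math. J. 54
(2005), 263--307.

\bibitem[Bro]{Bro} M.~Broadie, A theorem about antiprisms, Linear Algebra Appl. 66 (1985),
99--111.

\bibitem[Do]{Do} M.~G.~Dobbins, Antiprismlessness, or: reducing combinatorial equivalence to
projective equivalence in realizability problems for polytopes, Discrete Comput. Geom. 57
(2017), 966--984.

\bibitem[EW]{EW} B.~Elias, G.~Williamson, The Hodge theory of Soergel bimodules, Ann. of
Math. 180 (2014), 1089--1136.

\bibitem[FR]{FR} L.~Ferroni, R.~Riccardi, Eulerian posets and $Z$-polynomials,
arXiv:2510.17679.

\bibitem[Ka1]{Ka1} K.~Karu, Hard Lefschetz theorem for nonrational polytopes, Invent. Math.
157 (2004), 419--447.

\bibitem[Ka2]{Ka2} K.~Karu, Relative hard Lefschetz theorem for fans, Adv. Math. 347 (2019),
859--903.

\bibitem[Mo]{Mo} J.-J.~Moreau, D\'ecomposition orthogonale d'un espace hilbertien selon deux
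c\^ones mutuellement polaires, C. R. Acad. Sci. Paris 255 (1962), 238--240.

\bibitem[PP]{PP} S.~A.~Papadakis, V.~Petrotou, The characteristic 2 anisotropicity of
simplicial spheres, arXiv:2012.09815.

\bibitem[Pr]{Pr} N.~Proudfoot, The algebraic geometry of Kazhdan--Lusztig--Stanley
polynomials, EMS Surv. Math. Sci. 5 (2018), 99--127.

\bibitem[St]{St} R.~Stanley, Generalized $h$-vectors, intersection cohomology of toric
varieties, and related results, in: Commutative algebra and combinatorics, Adv. Stud. Pure
Math. 11 (1987), 187--213.

\end{thebibliography}

\end{document}
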